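\documentclass[11pt]{amsart}
\title{Seiberg-Witten Invariants and the Volume of Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\newtheorem*{mt1}{Theorem \ref{thm:main}}
\newtheorem*{mt2}{Proposition \ref{prop:count}}
\newtheorem*{mt3}{Corollary \ref{cor:covers}}
\newtheorem*{mt4}{Theorem \ref{thm:knots}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
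\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We prove that the absolute values of all the Seiberg-Witten invariants of a closed Riemannian four-manifold with $b^+\geq 2$, sectional curvature in $[-1,1]$ and injectivity radius at least $1$ add up to at most $e^{C\cdot\mathrm{Vol}}$, with $C$ a universal constant. The exponential order is attained, already on manifolds homeomorphic to K3. We deduce that the invariants grow at most exponentially in finite covers, and we determine the geometric complexity of all two-bridge knot surgeries on K3 up to a constant factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Summary of Results}

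Let $X$ be a closed, connected, oriented smooth four-manifold. This paper compares two measures of how complicated its smooth structure is.
\begin{description}
\item[Volume] a metric has \textit{bounded geometry} if its sectional curvatures lie in $[-1,1]$ and its injectivity radius is at least $1$. Gromov's complexity $\cV(X)$ is the infimum of the volumes of such metrics.
\item[Monopoles] when $b^+(X)\geq 2$, every spin$^c$ structure $\s$ has a Seiberg-Witten invariant $\SW_X(\s)\in\Z$. We set
\[
\|\SW_X\|:=\sum_{\s}|\SW_X(\s)|.
\]
\end{description}
Only finitely many diffeomorphism types have $\cV(X)\leq v$ (\cite{Ch}), so $\|\SW_X\|$ is bounded by some function of $\cV(X)$. We determine how fast that function grows.

\begin{mt1}
There is a universal constant $C$ such that $\|\SW_X\|\leq e^{C\cV(X)}$ whenever $b^+(X)\geq 2$.
\end{mt1}

Nothing is assumed about the fundamental group, the first Betti number, the diameter, the spectrum of the Laplacian, or simple type. The steps of the proof are displayed in Figure \ref{fig:plan}, and the central one is the following.

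\begin{figure}[b]
\[
\begin{array}{ccc}
\text{Seiberg-Witten equations} & \xrightarrow{\ \text{Prop. \ref{prop:trunc}}\ } & \text{truncated equations}\\[2mm]
 & & \Big\downarrow\ {\scriptstyle\text{Prop. \ref{prop:random}}}\\[3mm]
\text{volume of a space of connections} & \xleftarrow{\ \text{Prop. \ref{prop:count}}\ } & \text{random equations}
\end{array}
\]
\caption{From the invariant to a volume, which is then estimated by gluing local gauges (Proposition \ref{prop:glue}).}
\label{fig:plan}
\end{figure}

\begin{mt2}
For a metric of bounded geometry and volume $v$, the number $|\SW_X(\s)|$ is at most $e^{Cv}$ times the volume of an explicit compact flat space of connections, of dimension $O(v)$.
\end{mt2}

We replace the quadratic term of the equations by $O(v)$ local averages, add a random matrix to the low modes of the Dirac operator, and estimate the expected number of solutions. A signed count cannot exceed this expectation by much. We never need to control the solutions of the original equations.

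\begin{mt3}
The Seiberg-Witten invariants of the finite covers of a fixed four-manifold grow at most exponentially in the degree.
\end{mt3}

Exponential growth does occur, see Remark \ref{rem:covers}.

\begin{mt4}
If $X_K$ is obtained from the K3 surface by knot surgery along a nontrivial two-bridge knot $K$, then
\[
C^{-1}\log\det K\leq \cV(X_K)\leq C\log\det K.
\]
\end{mt4}

Since $\|\SW_{X_K}\|\geq\det K$, this shows that Theorem \ref{thm:main} is sharp up to the value of $C$, within a single homeomorphism type. For twist knots the manifolds $X_K$ all have the same three basic classes. The lower bound for $\cV(X_K)$ therefore comes from the values of the invariants, and cannot be read off from the set of basic classes.

\subsection{Context and Motivation}

Gromov (\cite{Gr}) proposed to make differential topology quantitative by measuring manifolds with $\cV$. For cobordism this program was taken up by Chambers, Dotterrer, Manin and Weinberger (\cite{CDMW}). The classical invariants are well understood from this point of view: Betti numbers and characteristic numbers are at most linear in $\cV$, and torsion in homology is at most exponential. These invariants do not distinguish smooth structures on a four-manifold, which raises the same question for the invariants of gauge theory.

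The closest earlier work concerns the \textit{number} of basic classes. Witten (\cite{Wi}) showed that it is finite by bounding the curvature of a monopole. Mari\~no, Moore and Peradze (\cite[Section 8.2]{MMP}) asked for upper bounds, observed that none can depend on the topology alone, and derived a metric-dependent one by counting lattice points. Ruberman (\cite{Rub}) used semigroup domination to prove that the invariants vanish when the scalar curvature is positive off a set of small volume. We are not aware of a published general bound on the \textit{values} of the invariants in terms of volume. In the opposite direction, Auckly (\cite{Au}) bounded from above the Kirby diagram complexity of a family of knot surgeries, and Martelli (\cite{Ma}) showed that his spine complexity is zero on all of the manifolds $X_K$.

A natural first attempt is the finite dimensional approximation of Furuta and Bauer-Furuta (\cite{Fu,BF}). It is carried out in a global Coulomb gauge, where the size of a connection is governed by the smallest positive eigenvalue on coexact one-forms. That eigenvalue is not bounded below in bounded geometry, and the dimension of the approximation depends on it. Our truncation is instead chosen to preserve the positivity in the Weitzenb\"ock formula, so that the a priori estimate is gauge invariant and uses only local geometry.

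Expressing an Euler class through a Gaussian average is an idea of Mathai and Quillen, brought into gauge theory by Atiyah and Jeffrey (\cite{AJ}). Its relation to the Kac-Rice formula is explained by Nicolaescu (\cite{Ni}). We use the Kac-Rice formula with absolute values, and the work lies in showing that each unit of volume contributes a bounded factor.

We make no attempt to compute $C$. We also do not know whether $\cV(X)$ can be replaced in Theorem \ref{thm:main} by the number of simplices of an arbitrary triangulation.

\subsection{Organization of the Paper}

Section \ref{sec:prelims} fixes conventions, states the facts we quote, and bounds the number of low eigenvalues of the Dirac operator. In Section \ref{sec:trunc} we truncate the curvature equation, and in Section \ref{sec:random} we randomize the Dirac equation. Section \ref{sec:count} contains the estimate for the expected number of solutions. In Section \ref{sec:glue} we assemble connections from local pieces and finish the proof of the main theorem. The applications are in Section \ref{sec:apps}.

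\section{Preliminaries}\label{sec:prelims}

\subsection{Bounded Geometry}\label{sec:bg}

\begin{convention}
The letter $C$ denotes a positive universal constant, which may change from one occurrence to the next. Constants with a numerical subscript are universal and fixed. The norm $\|\cdot\|$ of a section is its $L^2$ norm. We write $\|\cdot\|_{\op}$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_{\tr}$ for the operator, Hilbert-Schmidt and trace norms.
\end{convention}

By \cite{BMR}, a metric with sectional curvature in $[-1,1]$ is within a factor $2$ of a metric for which every covariant derivative of the curvature has a universal bound. If the first metric has bounded geometry, the injectivity radius of the second has a universal lower bound (\cite{CGT}). After rescaling, we obtain a metric of bounded geometry with universal bounds on all derivatives of the curvature, and the volume has changed by a bounded factor. We fix such a metric on $X$ until the end of Section \ref{sec:glue}, and we denote its volume by $v$. Note that $v\geq 1/C$.

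In normal coordinates on balls of radius $1/2$ the metric is uniformly controlled, with all its derivatives. We use the following standard consequences.
\begin{itemize}
\item Let $0<r\leq 1/100$ and let $\{x_j\}$ be a maximal $r$-separated set. It has at most $Cr^{-4}v$ points, and the balls $B(x_j,r)$ cover $X$. The balls $B(x_j,10r)$ are convex, and each meets at most $C$ of the others.
\item Poincar\'e inequalities and interior elliptic estimates hold on these balls with universal constants.
\item The scalar heat kernel satisfies $k_t(x,x)\leq C\max(1,t^{-2})$.
\item By Chern-Weil theory, $|\chi(X)|+|\sigma(X)|\leq Cv$.
\end{itemize}

\begin{remark}\label{rem:bessel}
Suppose that a finite dimensional Euclidean space $E$ is mapped linearly to sections of a bundle of rank at most $4$, with $|s(x)|\leq K|s|_E$ for all $s$ and $x$. Evaluation at $x$ then has Hilbert-Schmidt norm at most $2K$. Hence $\sum_l|s_l(x)|^2\leq 4K^2$ for every orthonormal basis $\{s_l\}$. For example, an $L^2$-orthonormal basis $\{h_i\}$ of the self-dual harmonic forms satisfies $\sum_i|h_i(x)|^2\leq C$, and integration gives $b^+\leq Cv$.
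\end{remark}

\subsection{Seiberg-Witten Invariants}\label{sec:sw}

Our reference is \cite{Mo}. Let $\s$ be a spin$^c$ structure with spinor bundles $S^\pm$, and let $A$ be a unitary connection on its determinant. We identify $i\R$ with $\R$, so that $F_A$ is a real two-form and $F_{A+a}=F_A+da$. The Dirac operator satisfies $D_{A+a}=D_A+\gamma(a)$, where $\gamma(a)$ is a self-adjoint endomorphism of $S^+\oplus S^-$ of pointwise norm at most $|a|$. We normalize the quadratic map $q:S^+\to\Lambda^+$ so that the Weitzenb\"ock formula reads, pointwise,
\begin{equation}\label{weitz}
\langle D_A^*D_A\psi,\psi\rangle=\langle\nabla_A^*\nabla_A\psi,\psi\rangle+\frac{\mathrm{scal}}{4}|\psi|^2+\langle F_A^+,q(\psi)\rangle .
\end{equation}
Here $\mathrm{scal}/4\geq -3$, and
\begin{equation}\label{qbounds}
|q(\psi)|=c_0|\psi|^2,\qquad |\nabla q(\psi)|\leq C_0|\psi||\nabla_A\psi|.
\end{equation}
The Seiberg-Witten equations with perturbation $\omega\in\Omega^+(X)$ are
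\begin{equation}\label{sweq}
D_A\psi=0,\qquad F_A^+=q(\psi)+\omega .
\end{equation}
Their moduli space has expected dimension
\begin{equation}\label{dim}
d(\s)=\frac{c_1(\s)^2-2\chi(X)-3\sigma(X)}{4}=2\ind_\C D_A+b_1-1-b^+ .
\end{equation}
The invariant is zero unless $d(\s)=2k$ with $k\geq0$ an integer. In that case it is the integral of $\mu^k$ over the moduli space, where $\mu$ is the Chern class of the base point fibration. In Sections \ref{sec:trunc}--\ref{sec:count} we fix $\s$ with $d(\s)=2k\geq 0$.

We absorb the class $\mu^k$ into the equations. Set
\[
\cE^+=L^2(S^+),\qquad \cE^-=L^2(S^-)\oplus\C^k,
\]
where a gauge transformation $u$ acts on $\C^k$ by its value at a base point $x_0$. From now on $D_A$ takes values in $\cE^-$, with zero component in $\C^k$. Then \eqref{sweq} is an oriented Fredholm section of index zero over the space of irreducible configurations modulo gauge, completed in a high Sobolev norm. If there are no reducible solutions, its zero set is compact and its Euler number is $\pm\SW_X(\s)$.

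We use the usual properties of the Euler number of such a section (see \cite{CMS}):
\begin{itemize}
\item it is the signed number of zeros, if these are nondegenerate;
\item it is unchanged by a Fredholm homotopy whose total zero set is compact;
\item it is unchanged, up to an overall sign, if some of the equations are everywhere transverse and we restrict the others to their zero set;
\item it is multiplied by the degree under pull-back to a finite cover.
\end{itemize}

\subsection{Gaussian Sections}

The Kac-Rice formula is the following statement (\cite[Theorem 6.2 and Proposition 6.5]{AW}, applied in charts).

\begin{theorem}\label{thm:kr}
Let $Y$ be an $n$-manifold with a smooth positive measure, and let $\Theta$ be an almost surely smooth Gaussian section, not necessarily centered, of a Euclidean vector bundle of rank $n$. Suppose that $\Theta(x)$ is nondegenerate for every $x$, with density $p_x$. Then almost surely all zeros of $\Theta$ are nondegenerate, and for every Borel set $Y'\subset Y$
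\[
\EE\,\#\{x\in Y':\Theta(x)=0\}=\int_{Y'}p_x(0)\;\EE\big(|\det d\Theta(x)|\ \big|\ \Theta(x)=0\big)\,dx .
\]
\end{theorem}

A \textit{white noise} $W$ in a complex Hilbert space is a formal vector whose coordinates in an orthonormal basis are independent complex Gaussians with $\EE|z|^2=1$. Its law is unitarily invariant. If $L$ is a Hilbert-Schmidt operator then $LW$ is a genuine random vector, and Gaussian concentration gives
\begin{equation}\label{moment}
\big(\EE\|LW\|^p\big)^{1/p}\leq C\big(\|L\|_{\HS}+\sqrt p\,\|L\|_{\op}\big),\qquad p\geq 1 .
\end{equation}

Finally, for a linear map $M$ between $n$-dimensional Euclidean spaces, the inequality of arithmetic and geometric means and the Cauchy-Schwarz inequality give
\begin{equation}\label{amgm}
|\det M|\leq\left(\frac{\|M\|_{\tr}}{n}\right)^n,\qquad \|M\|_{\tr}\leq\sqrt n\,\|M\|_{\HS}.
\end{equation}
We also use $\|QB\|_{\tr}\leq\|Q\|_{\HS}\|B\|_{\HS}$.

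\subsection{Low Eigenvalues of the Dirac Operator}

The next lemma is a case of the Cwikel-Lieb-Rozenblum inequality. To exhibit the uniformity of the constant we include the argument of Rumin and Frank (\cite{Rum,Fr}).

\begin{lemma}\label{lem:clr}
The operator $D_A^*D_A$ on $\cE^+$ has at most $C(v+\|F_A^+\|^2)$ eigenvalues in $[0,16]$, counted with multiplicity.
\end{lemma}

\begin{proof}
Let $L=\nabla_A^*\nabla_A+1$, with eigenvalues $\lambda_i$ and orthonormal eigensections $\phi_i$. By semigroup domination (\cite{HSU}),
\[
\sum_i e^{-t\lambda_i}|\phi_i(x)|^2\leq 2e^{-t}k_t(x,x)\leq Ct^{-2}.
\]
Taking $t=1/E$ gives $\sum_{\lambda_i\leq E}|\phi_i(x)|^2\leq CE^2$. Summing over dyadic ranges,
\begin{equation}\label{dyadic}
\sum_{\lambda_i\leq E}\lambda_i^{-1}|\phi_i(x)|^2\leq C_2E .
\end{equation}

Let $\psi_1,\dots,\psi_n$ be a basis of the sum of the eigenspaces in the statement, orthonormal for the form $\langle L\,\cdot,\cdot\rangle$. Put $\nu=\sum_j|\psi_j|^2$, and let $\Pi_E$ be the spectral projection of $L$ onto $(E,\infty)$. Bessel's inequality and \eqref{dyadic} give $\sum_j|(1-\Pi_E)\psi_j(x)|^2\leq C_2E$. Therefore
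\[
n=\sum_j\int_0^\infty\|\Pi_E\psi_j\|^2\,dE\geq\int_X\int_0^\infty\big(\sqrt\nu-\sqrt{C_2E}\big)_+^2\,dE=\frac{\|\nu\|^2}{6C_2}.
\]
On the other hand, \eqref{weitz} gives $\langle L\psi_j,\psi_j\rangle\leq\int_XU|\psi_j|^2$ with $U=20+c_0|F_A^+|$. So $n\leq\|U\|\|\nu\|\leq\|U\|\sqrt{6C_2n}$, that is, $n\leq 6C_2\|U\|^2$.
\end{proof}

\section{A Truncation of the Curvature Equation}\label{sec:trunc}

In this section we replace $q(\psi)$ by finitely many of its local averages. The point is that $O(v)$ averages are enough to keep the a priori estimate.

\subsection{Local Averages}

Given smooth self-dual forms $e_1,\dots,e_m$, we write
\[
T:\R^m\to\Omega^+(X),\quad Ty=\sum_i y_ie_i,\qquad T^*\omega=\big(\langle\omega,e_i\rangle_{L^2}\big)_i .
\]

\begin{lemma}\label{lem:T}
For every $\epsilon>0$ there are a constant $C(\epsilon)$, depending only on $\epsilon$, and forms $e_1,\dots,e_m$ with $m\leq C(\epsilon)v$, such that:
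\begin{enumerate}[(i)]
\item $\|Ty\|\leq|y|$ for all $y$, and $\sum_i|e_i(x)|^2\leq1$ for all $x$;
\item the image of $T$ contains the self-dual harmonic forms;
\item every self-dual form $\omega$ satisfies
\[
\|\omega\|_{L^1}\leq\epsilon\|\nabla\omega\|_{L^1}+C(\epsilon)\sqrt v\,|T^*\omega| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal $r$-separated set, with $r$ to be chosen, and let $B_j=B(x_j,r)$. Let $\omega_{j1},\omega_{j2},\omega_{j3}$ be a radially parallel orthonormal frame of $\Lambda^+$ on $B_j$, so that $|\nabla\omega_{j\alpha}|\leq C$. Let $0\leq\beta_j\leq1$ be a smooth function supported in $B_j$ and equal to $1$ on $B(x_j,r/2)$. The Poincar\'e inequality gives, for any function $f$,
\[
\int_{B_j}|f|\leq Cr\int_{B_j}|df|+C\Big|\int_{B_j}\beta_jf\Big| .
\]
Apply this to $f=\langle\omega,\omega_{j\alpha}\rangle$ and sum over $j$ and $\alpha$:
\[
\|\omega\|_{L^1}\leq Cr\big(\|\nabla\omega\|_{L^1}+\|\omega\|_{L^1}\big)+C\sum_{j,\alpha}\big|\langle\omega,\beta_j\omega_{j\alpha}\rangle_{L^2}\big| .
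\]
The constants are independent of $r$, so we may choose $r$ with $Cr\leq\frac12\min(1,\epsilon)$.

Let the $e_i$ be the forms $\beta_j\omega_{j\alpha}$ together with the harmonic forms $h_i$ of Remark \ref{rem:bessel}, all divided by a large universal constant. Bounded overlap of the balls gives (i), and (ii) is clear. The last display and the Cauchy-Schwarz inequality give (iii).
\end{proof}

We fix $T$ once and for all, with $\epsilon=c_0/(6C_0)$. Thus $m\leq Cv$. By \eqref{qbounds} and (iii), for any connection $A$ and positive spinor $\phi$,
\begin{equation}\label{detect}
\|\nabla_A\phi\|\leq3\|\phi\|\quad\Longrightarrow\quad\|\phi\|^2\leq C\sqrt v\,|T^*q(\phi)| .
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $t\in[0,1]$ and $\eta\in\R^m$. Write $w=T^*q(\phi)$, and suppose that
\[
\|D_A\phi\|\leq2\|\phi\|,\qquad F_A^+=(1-t)q(\phi)+T(tw+\eta).
\]
Then $\|\phi\|+|w|\leq C(\sqrt v+|\eta|)$.
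\end{lemma}

\begin{proof}
Since $|w|\leq\|q(\phi)\|$, we have $\langle F_A^+,q(\phi)\rangle_{L^2}\geq|w|^2+\langle\eta,w\rangle$. Integrating \eqref{weitz} gives
\[
\|\nabla_A\phi\|^2+\tfrac12|w|^2\leq7\|\phi\|^2+\tfrac12|\eta|^2 .
\]
In particular $|w|\leq4\|\phi\|+|\eta|$, and we are done if $\|\phi\|\leq|\eta|$. Otherwise $\|\nabla_A\phi\|\leq3\|\phi\|$ and $|w|\leq5\|\phi\|$, and \eqref{detect} gives $\|\phi\|\leq C\sqrt v$.
\end{proof}

Call $\eta\in\R^m$ \textit{admissible} if $|\eta|^2\leq2m$ and no connection satisfies $F_A^+=T\eta$. By Lemma \ref{lem:T}(ii), the second condition removes an affine subspace of codimension $b^+$. A standard Gaussian vector is therefore admissible with probability at least $1/2$. We fix $C_1$ so that, for admissible $\eta$, the conclusion of Lemma \ref{lem:apriori} implies
\begin{equation}\label{region}
\|\phi\|^2\leq C_1v,\qquad |w+\eta|^2\leq C_1v .
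\end{equation}

\subsection{The Truncated Equations}

Fix a smooth connection $A_0$ and consider
\[
\widetilde\cA=\{(A,y):\ d^*(A-A_0)=0,\ \ y\in\R^m,\ \ F_A^+=Ty\}.
\]
By Lemma \ref{lem:T}(ii), the map $(a,y)\mapsto d^+a-Ty$ is onto, with $a$ ranging over coclosed forms. So $\widetilde\cA$ is an affine space of smooth connections, modeled on
\[
H=\{(a,y):\ d^*a=0,\ d^+a=Ty\},\qquad\dim H=b_1+m-b^+ .
\]
We give $H$ the Euclidean norm $(\|a\|^2+|y|^2)^{1/2}$. The interior estimate for the elliptic operator $d^*+d^+$ gives $|a(x)|\leq C(\|a\|+\|Ty\|_{L^\infty})\leq C(\|a\|+|y|)$ on $H$. By Remark \ref{rem:bessel}, an orthonormal basis $\{(a_l,y_l)\}$ of $H$ satisfies
\begin{equation}\label{density}
\sum_l|a_l(x)|^2\leq C\qquad\text{for all }x\in X.
\end{equation}
Since $\sum_l|y_l|^2\leq m$, it follows that $\dim H\leq Cv$.

Let $\Gamma\cong H^1(X;\Z)$ be the group of harmonic maps $u:X\to U(1)$ with $u(x_0)=1$. It acts on $\widetilde\cA$ by translations, through a lattice of harmonic one-forms. The quotient is a flat manifold on which the function $y$ is proper. The space of connections announced in the introduction is the compact set
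\begin{equation}\label{As}
\cA_\s=\{(A,y)\in\widetilde\cA:\ |y|^2\leq C_1v\}/\Gamma .
\end{equation}

It will be convenient to allow finite covers. For an integer $\ell\geq1$ let $\ell\Gamma\subset\Gamma$ be the subgroup of $\ell$-th powers, and put
\[
\cB_\ell=\{(A,y,\psi):\ (A,y)\in\widetilde\cA,\ \psi\neq0\}/(\ell\Gamma\times U(1)).
\]

\begin{proposition}\label{prop:trunc}
For admissible $\eta$, the equations
\begin{equation}\label{trunc}
D_A\psi=0,\qquad y=T^*q(\psi)+\eta
\end{equation}
have a compact set of solutions in $\cB_\ell$, and their Euler number is $\pm\ell^{b_1}\SW_X(\s)$.
\end{proposition}

\begin{proof}
It suffices to treat $\ell=1$. On the full configuration space consider the homotopy
\[
D_A\psi=0,\qquad F_A^+=(1-t)q(\psi)+T\big(tT^*q(\psi)+\eta\big),\qquad t\in[0,1].
\]
At $t=0$ these are the equations \eqref{sweq} with $\omega=T\eta$, and the linearization changes with $t$ by a compact operator. There are no reducible solutions for any $t$, because $\eta$ is admissible.

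We check compactness. Here the constants may depend on $X$. By Lemma \ref{lem:apriori}, $\|\psi\|$ and $|T^*q(\psi)|$ are bounded uniformly in $t$. Hence so is the supremum of $T(tT^*q(\psi)+\eta)$. In \eqref{weitz} the remaining part of the curvature term is $(1-t)|q(\psi)|^2\geq0$, so that $d^*d|\psi|^2\leq K|\psi|^2$ with $K$ independent of $t$ and of the solution. The mean value inequality now bounds $\|\psi\|_{L^\infty}$, and therefore $\|F_A^+\|_{L^\infty}$. The usual bootstrap in Coulomb gauge (\cite[Chapter 5]{Mo}) applies, since $T$ has finite rank and smooth image. The solutions for $t\in[0,1]$ thus form a compact set modulo gauge.

At $t=1$, introduce the variable $y$ together with the transverse equation $y=T^*q(\psi)+\eta$. Adding $T$ times this equation to the curvature equation turns the latter into $F_A^+=Ty$. This is transverse as well, and in Coulomb gauge its zero set is $\cB_1$. Restricting to it leaves \eqref{trunc}.
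\end{proof}

\section{A Random Perturbation of the Dirac Equation}\label{sec:random}

\subsection{Spectral Cutoffs}

Let $\cD_A=D_A+D_A^*$, an odd self-adjoint operator on $\cE^+\oplus\cE^-$ with compact resolvent. Fix smooth even functions $f_0,f_1:\R\to[0,1]$ such that
\begin{itemize}
\item $f_0=1$ on $[-1,1]$, and $f_0=0$ outside $(-2,2)$;
\item $f_1=1$ on $[-3,3]$, and $f_1=0$ outside $(-4,4)$.
\end{itemize}
The operators $f_i^A=f_i(\cD_A)$ are self-adjoint, have finite rank, and preserve $\cE^\pm$. They depend smoothly on $(A,y)\in\widetilde\cA$, because locally they are obtained by applying $f_i$ to a smooth family of Hermitian matrices on a spectral subbundle. We have $f_1^Af_0^A=f_0^A$ and, for $\psi\in\cE^+$,
\begin{equation}\label{spec}
\|D_Af_0^A\psi\|\leq2\|f_0^A\psi\|,\qquad\|\psi\|^2\leq\|f_0^A\psi\|^2+\|D_A\psi\|^2 .
\end{equation}
We write $\delta_a$ for the derivative with respect to $A$ in the direction $a$, and we drop the superscript $A$ when the connection is understood.

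\begin{lemma}\label{lem:deriv}
Let $\{(a_l,y_l)\}$ be an orthonormal basis of $H$. For $i=0,1$ and every $\psi\in\cE^+\oplus\cE^-$,
\[
\sum_l\|\gamma(a_l)\psi\|^2\leq C\|\psi\|^2,\qquad\sum_l\|(\delta_{a_l}f_i)\psi\|^2\leq C\|\psi\|^2 .
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{density}. For the second, write $f_i(x)=\int\hat f_i(t)e^{\sqrt{-1}\,tx}dt$ and let $U_t=e^{\sqrt{-1}\,t\cD_A}$. Duhamel's formula gives
\[
\delta_af_i=\sqrt{-1}\int_\R t\hat f_i(t)\int_0^1U_{st}\,\gamma(a)\,U_{(1-s)t}\,ds\,dt .
\]
The operators $U_t$ are unitary and $t\hat f_i(t)$ is integrable. The claim follows from the first inequality and Minkowski's inequality.
\end{proof}

For $0\leq\lambda\leq4$, let $V^\pm\subset\cE^\pm$ be the spectral subspaces of $\cD_A^2$ for $[0,\lambda^2]$, and let $n_\pm$ be their complex dimensions. Because $\C^k\subset V^-$, the index formula \eqref{dim} becomes
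\begin{equation}\label{ndim}
n:=2n_-+m=\dim H+2n_+-1 .
\end{equation}
On $\cA_\s$ we have $\|F_A^+\|^2\leq C_1v$, so $n_+\leq Cv$ by Lemma \ref{lem:clr}. We can therefore fix an integer $N$ such that
\begin{equation}\label{N}
v\leq N\leq Cv,\qquad\max(n,2n_+)\leq N\quad\text{on $\cA_\s$, for all }\lambda\leq4 .
\end{equation}

\subsection{The Random Equations}

A \textit{white noise operator} $\Xi:\cE^+\to\cE^-$ is a white noise in the space of Hilbert-Schmidt operators. Its law is gauge invariant, but an individual sample is not. We restore equivariance by a slowly varying partition of unity, which is the reason for passing to a cover.

Let $h(A)$ be the harmonic part of $A-A_0$. Choose finitely many smooth compactly supported real functions $\bar c_\alpha$ on the space of harmonic one-forms, with two properties: the support of each is disjoint from its nontrivial translates under $\Gamma$, and the squares of all their translates add up to $1$. Take independent white noise operators $\Xi_\alpha$ and set
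\[
\Xi_A=\sum_\alpha\sum_{u\in\ell\Gamma}\bar c_\alpha\big(h(u\cdot A)/\ell\big)\;u^{-1}\Xi_\alpha u .
\]
Then $\Xi_{u\cdot A}=u\,\Xi_Au^{-1}$ for $u\in\ell\Gamma$. Near any given point, at most one $u$ contributes for each $\alpha$. So locally
\begin{equation}\label{localnoise}
\Xi_A=\sum_\alpha c_\alpha(A)\,\Xi'_\alpha,\qquad\sum_\alpha c_\alpha^2=1,\qquad\sum_\alpha|dc_\alpha|^2\leq1,
\end{equation}
with independent white noise operators $\Xi'_\alpha$. The last inequality holds once $\ell$ is large, and we fix such an $\ell$. It follows that $\Xi_A$ is a white noise operator for each $A$. Since $\sum_\alpha c_\alpha\,dc_\alpha=0$, it is independent of its derivatives $\delta_a\Xi_A$ at the same point.

Define
\[
G_A=N^{-1/2}f_1^A\,\Xi_A\,f_1^A:\cE^+\to\cE^- .
\]
All derivatives of $f_1^A$ are locally bounded in Hilbert-Schmidt norm. Hence all local Sobolev norms of $A\mapsto G_A$ have finite second moments, and $G_A$ is almost surely a smooth family of finite rank operators.

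\begin{proposition}\label{prop:random}
Almost surely, for every admissible $\eta$, the equations
\begin{equation}\label{randeq}
D_A\psi+G_Af_0^A\psi=0,\qquad y=T^*q(f_0^A\psi)+\eta
\end{equation}
have a compact set of solutions in $\cB_\ell$, and their Euler number is $\pm\ell^{b_1}\SW_X(\s)$. Every solution satisfies
\begin{equation}\label{region2}
0<\|f_0^A\psi\|^2\leq C_1v,\qquad|y|^2\leq C_1v .
\end{equation}
\end{proposition}

\begin{proof}
If $D_A\psi=0$ then $f_0\psi=\psi$. So we may deform $q(\psi)$ linearly into $q(f_0\psi)$ in \eqref{trunc} without changing the zero set. Next we use the homotopy
\[
D_A\psi+tG_Af_0\psi=0,\qquad y=T^*q(f_0\psi)+\eta,\qquad t\in[0,1].
\]
For a solution, $\phi=f_0\psi$ satisfies the hypotheses of Lemma \ref{lem:apriori}, with the parameter there equal to $1$, by the first inequality of \eqref{spec}. This gives the upper bounds in \eqref{region2}, whatever the size of $G_A$. In particular $(A,y)$ stays in a compact subset of $\widetilde\cA/\ell\Gamma$, on which $\|G_A\|_{\op}\leq K$ for some $K$ depending on the sample.

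The second inequality of \eqref{spec} now gives $\|\psi\|^2\leq(1+K^2)\|\phi\|^2$. Hence $\phi\neq0$ and $\psi$ is bounded. Moreover $\psi$ lies in the spectral subspace of $\cD_A^2$ for $[0,16]$, because $D_A\psi$ does. So the solutions form a relatively compact set. They cannot accumulate at $\psi=0$, where the equations would give $F_A^+=T\eta$. The total zero set is thus compact, and Proposition \ref{prop:trunc} completes the proof.
\end{proof}

\section{The Expected Number of Solutions}\label{sec:count}

We now let $\eta$ be a standard Gaussian vector in $\R^m$, independent of the $\Xi_\alpha$. Let $\mathcal N$ be the number of solutions of \eqref{randeq} in $\cB_\ell$ which satisfy \eqref{region2}. In this section we estimate $\EE\,\mathcal N$.

\subsection{The Local Model}

Near a given point of $\widetilde\cA$ with $|y|^2\leq C_1v$, choose $\lambda\in(2,3)$ such that $\lambda^2$ is not an eigenvalue of $\cD_A^2$. The spaces $V^\pm$ then form vector bundles. Let $P=P_A$ be the projection onto $V^+\oplus V^-$, so that
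\[
f_0P=f_0,\qquad Pf_1=P .
\]
The operator $D_A$ is invertible from the complement of $V^+$ to the complement of $V^-$, with inverse of norm at most $1$. The $(1-P)$-component of the first equation in \eqref{randeq} therefore determines $(1-P)\psi$ uniquely and transversally in terms of $P\psi$. The remaining equations involve only $P\psi$.

Write $P\psi=\sqrt\rho\,\zeta$, with $\rho>0$ and $\|\zeta\|^2=N$, and set
\[
\phi=f_0\zeta,\qquad\tau=N/\|\phi\|^2\geq1 .
\]
By \eqref{region2} we may restrict to the open set $\phi\neq0$. The solutions correspond, with the same notion of nondegeneracy, to the zeros of
\begin{equation}\label{Theta}
\Theta(A,y,[\zeta],\rho)=\big(D_A\zeta+PG_A\phi,\ \ y-\rho\,T^*q(\phi)-\eta\big)\in V^-\oplus\R^m .
\end{equation}
By \eqref{ndim}, this is a section of a bundle of rank $n$ over a manifold of dimension $n$. We use the product of three measures: the flat measure of $\widetilde\cA$, the Riemannian measure on the quotient by $U(1)$ of the sphere of radius $\sqrt N$ in $V^+$, and $d\rho$. The second has total mass
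\begin{equation}\label{fs}
\frac{(\pi N)^{n_+-1}}{(n_+-1)!}\leq e^{\pi N}.
\end{equation}
(If $n_+=0$ there are no solutions.) Condition \eqref{region2} implies
\begin{equation}\label{rho}
\rho\leq C_1\tau .
\end{equation}

Fix a point $x=(A,y,[\zeta],\rho)$ with $|y|^2\leq C_1v$ which satisfies \eqref{rho}. Write $\Xi=\Xi_A$ and
\[
\xi=N^{-1/2}\,\Xi\phi .
\]
This is $\tau^{-1/2}$ times a white noise in $\cE^-$, and $PG_A\phi=P\xi$. Thus $\Theta(x)$ is a nondegenerate Gaussian vector, and Theorem \ref{thm:kr} applies. The density of $\eta$ is at most $1$, and \eqref{spec} gives $\|D_A\zeta\|^2\geq N(1-1/\tau)$. Therefore
\begin{equation}\label{px}
p_x(0)\leq(\tau/\pi)^{n_-}e^{-\tau\|D_A\zeta\|^2}\leq\tau^Ne^{-N(\tau-1)} .
\end{equation}

\subsection{The Jacobian}

\begin{lemma}\label{lem:jac}
At such a point, $\EE\big(|\det d\Theta(x)|\ \big|\ \Theta(x)=0\big)\leq(C\tau)^N$.
\end{lemma}

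\begin{proof}
The derivative of $P_A$ depends on the spectral gap at $\lambda$, which we do not control. We begin by computing the determinant in a chart where this derivative does not appear.

Suppose that $\Theta(x)=0$. Put $\xi'=(1-P)\xi$ and
\[
\psi=\zeta-D_A^{-1}f_1\xi' ,
\]
so that $f_0\psi=\phi$ and $D_A\psi+G_Af_0\psi=0$. For small $(a,\dot y)\in H$, small $\dot\zeta\in V^+$ orthogonal to $\C\zeta$, and small $\dot\rho\in\R$, consider the point
\[
\big(A+a,\ \ y+\dot y,\ \ \sqrt{\rho+\dot\rho}\;P_{A+a}(\psi+\dot\zeta)\big).
\]
The differential of this chart at the origin is block triangular with respect to base and fiber, with identity diagonal blocks. So it has Jacobian $1$. In this chart the first component of $\Theta$ is
\[
P_{A+a}\big(D_{A+a}+G_{A+a}f_0^{A+a}\big)(\psi+\dot\zeta),
\]
up to a scalar factor equal to $1$ at the origin. The vector to which $P_{A+a}$ is applied vanishes at the origin, so $P_{A+a}$ is not differentiated. In the second component the projection disappears, because $f_0P=f_0$. We conclude that $|\det d\Theta(x)|=|\det M|$, where $M=(M_1,M_2)$ is the following linear function of $(a,\dot y,\dot\zeta,\dot\rho)$:
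\begin{align*}
M_1&=D_A\dot\zeta+P\gamma(a)\psi+P(\delta_af_1)\xi+N^{-1/2}P(\delta_a\Xi)\phi+N^{-1/2}P\,\Xi B,\\
M_2&=\dot y-\dot\rho\,T^*q(\phi)-\rho\,QB .
\end{align*}
Here
\[
B=f_0\dot\zeta+(\delta_af_0)\psi,\qquad Q=T^*\circ dq_\phi:\cE^+\to\R^m .
\]

Next we describe the conditional law. Let $\Pi$ be the projection onto $\C\phi$. The five random objects
\[
P\Xi\Pi,\qquad\eta,\qquad P\Xi(1-\Pi),\qquad(1-P)\Xi,\qquad\delta\Xi
\]
are independent. The condition $\Theta(x)=0$ fixes the first two and does not affect the others. Explicitly, $P\xi=-D_A\zeta$ and
\[
N^{-1/2}P\Xi=R+Z,\qquad Z=N^{-1/2}P\Xi(1-\Pi),
\]
where $R=R\Pi$ is the deterministic operator with $R\phi=-D_A\zeta$. Since $\|D_A\zeta\|\leq3\sqrt N$, we have $\|R\|_{\op}\leq3\sqrt\tau$. The only randomness in $\psi$ and $B$ comes from $\xi'$, which is independent of $Z$.

For a nonnegative random variable $Y$, write $[Y]=(\EE\,Y^N)^{1/N}$, the expectation being conditional. Each term of $M$ is regarded as a linear map on the $n$-dimensional tangent space. We estimate the terms in four groups, using \eqref{N} throughout.

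\begin{itemize}
\item \textbf{The spinor:} The operator $f_1$ on $\cE^-$ has norm at most $1$ and rank at most $N$. By \eqref{moment}, $[\|f_1\xi'\|]\leq C\sqrt N$. By Lemma \ref{lem:deriv}, $\|B\|_{\HS}\leq\sqrt N+C\|\psi\|$. Hence
\begin{equation}\label{Bbound}
[\|\psi\|]\leq C\sqrt N,\qquad[\|B\|_{\HS}]\leq C\sqrt N .
\end{equation}
The terms $D_A\dot\zeta$ and $P\gamma(a)\psi$ have Hilbert-Schmidt norms at most $3\sqrt N$ and $C\|\psi\|$, the latter again by Lemma \ref{lem:deriv}.

\item \textbf{Variation of the cutoff and of the noise:} Consider the operator $L\theta=(P(\delta_{a_l}f_1)\theta)_l$ on $\cE^-$. Lemma \ref{lem:deriv} gives $\|L\|_{\op}\leq C$. If $\{\theta_j\}$ is an orthonormal basis of $V^-$, then self-adjointness of $\delta_af_1$ and the same lemma give
\[
\|L\|_{\HS}^2=\sum_j\sum_l\|(\delta_{a_l}f_1)\theta_j\|^2\leq CN .
\]
The term $P(\delta_af_1)\xi$ has Hilbert-Schmidt norm $\|L\xi\|$, and $\xi=-D_A\zeta+\xi'$. So \eqref{moment} gives $[\|L\xi\|]\leq C\sqrt N$.

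By \eqref{localnoise}, the term $N^{-1/2}P(\delta_a\Xi)\phi$ has the law of $\tau^{-1/2}\sum_\alpha dc_\alpha(a)W_\alpha$, with independent white noises $W_\alpha$ in $V^-$. As a linear function of $(W_\alpha)$, this has operator norm at most $1$ and Hilbert-Schmidt norm at most $\sqrt N$. So this term also has $[\|\cdot\|_{\HS}]\leq C\sqrt N$.

\item \textbf{The random matrix:} We have $\|RB\|_{\HS}\leq3\sqrt\tau\|B\|_{\HS}$. For fixed $\xi'$, the map $\Xi\mapsto ZB$ has operator norm at most $N^{-1/2}\|B\|_{\HS}$ and Hilbert-Schmidt norm at most $(n_-/N)^{1/2}\|B\|_{\HS}$. Applying \eqref{moment} for fixed $\xi'$, and then \eqref{Bbound}, we get
\[
[\|(R+Z)B\|_{\HS}]\leq C\sqrt{\tau N}.
\]

\item \textbf{The curvature equation:} The term $\dot y$ has trace norm at most $m\leq N$. The term $\dot\rho\,T^*q(\phi)$ has rank at most one, and Lemma \ref{lem:T}(i) gives $|T^*q(\phi)|\leq\|q(\phi)\|_{L^1}\leq CN$. By the same lemma,
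\[
\|Q\|_{\HS}^2\leq C\int_X\sum_i|e_i|^2|\phi|^2\leq CN .
\]
With \eqref{rho} and \eqref{Bbound}, this yields
\[
[\|\rho\,QB\|_{\tr}]\leq\rho\,\|Q\|_{\HS}\,[\|B\|_{\HS}]\leq C\tau N .
\]
\end{itemize}

The first three groups give $[\|M_1\|_{\HS}]\leq C\sqrt{\tau N}$. By \eqref{amgm} and the last group, $[\|M\|_{\tr}]\leq C\tau N$. Since $n\leq N$, the first inequality of \eqref{amgm} and H\"older's inequality give
\[
\EE|\det M|\leq\left(\frac{C\tau N}{n}\right)^n\leq(C\tau)^Ne^N ,
\]
where we took $C\geq1$ and used $(N/n)^n\leq e^N$.
\end{proof}

\subsection{The Count}

\begin{proposition}\label{prop:count}
For every spin$^c$ structure $\s$ with $d(\s)$ even and nonnegative,
\[
|\SW_X(\s)|\leq e^{Cv}\vol(\cA_\s).
\]
\end{proposition}

\begin{proof}
The region $|y|^2\leq C_1v$ of $\widetilde\cA/\ell\Gamma$ is compact and has volume $\ell^{b_1}\vol(\cA_\s)$. Partition it into finitely many Borel sets, each contained in the domain of a local model \eqref{Theta}, and apply Theorem \ref{thm:kr} to each. By \eqref{rho}, \eqref{px} and Lemma \ref{lem:jac}, the integral over $\rho$ is at most
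\[
C_1\tau\cdot\tau^Ne^{-N(\tau-1)}\cdot(C\tau)^N\leq\big(C\tau^3e^{-\tau}\big)^N\leq C^N ,
\]
uniformly in $\tau\geq1$. Integrating over $[\zeta]$ with \eqref{fs}, and then over $(A,y)$,
\[
\EE\,\mathcal N\leq e^{CN}\ell^{b_1}\vol(\cA_\s).
\]

With probability at least $1/2$ the vector $\eta$ is admissible. In that case Proposition \ref{prop:random} shows that $\mathcal N$ counts all solutions of \eqref{randeq}. They are almost surely nondegenerate, and their signed number is $\pm\ell^{b_1}\SW_X(\s)$. Hence $\EE\,\mathcal N\geq\frac12\ell^{b_1}|\SW_X(\s)|$. The factor $\ell^{b_1}$ cancels, and $N\leq Cv$.
\end{proof}

\section{The Exponential Bound via Gluing}\label{sec:glue}

It remains to bound the sum of the volumes of the spaces $\cA_\s$. These spaces can be very long in some directions, because of small eigenvalues on one-forms, and there can be many of them, because of torsion in cohomology. We deal with both issues at once by describing a connection through local gauges.

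\subsection{Gluing Local Gauges}

\begin{proposition}\label{prop:glue}
For every $K$ there is a constant $K'$, depending only on $K$, with the following property. The Hermitian line bundles with connection $(E,B)$ on $X$ satisfying $\|F_B\|^2\leq Kv$ can be divided into at most $e^{K'v}$ classes, in such a way that any two members of one class admit a bundle isomorphism under which $\|B-B'\|^2\leq K'v$.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $K$. Take a maximal $r$-separated set with $r=1/100$, and let $U_j\subset U_j'\subset U_j''$ be the balls about $x_j$ of radii $2r$, $6r$ and $10r$. If $U_i$ meets $U_j$, then $U_j\subset U_i'\subset U_j''$. Choose a partition of unity $\{p_j\}$ subordinate to $\{U_j\}$, with $|dp_j|\leq C$.

Let $\kappa_j=1+\|F_B\|_{L^2(U_j'')}$, so that $\sum_j\kappa_j^2\leq Cv$. By the Poincar\'e lemma with $L^2$ bounds on a ball, $E$ has a unitary trivialization on $U_j''$ in which the connection form $\alpha_j$ satisfies
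\[
\|\alpha_j\|_{L^2(U_j'')}\leq C\kappa_j .
\]
Suppose that $i<j$ and that $U_i$ meets $U_j$. On the convex set $U_i''\cap U_j''$ the transition function has a real argument $\theta_{ij}$, with $d\theta_{ij}=\alpha_j-\alpha_i$. We choose the branch whose mean on $U_i'$ lies in $[0,2\pi)$, and we put $\theta_{ji}=-\theta_{ij}$ and $\theta_{ii}=0$. The Poincar\'e inequality gives
\begin{equation}\label{theta}
\|\theta_{ij}\|_{L^2(U_i')}+\|d\theta_{ij}\|_{L^2(U_i')}\leq C(\kappa_i+\kappa_j).
\end{equation}

If $U_i\cap U_j\cap U_l\neq\emptyset$, then
\[
z_{ijl}=\frac{1}{2\pi}(\theta_{ij}+\theta_{jl}+\theta_{li})
\]
is a constant integer on $U_i''\cap U_j''\cap U_l''$. All three terms are controlled by \eqref{theta} on $U_l$, which has volume at least $1/C$. Hence $|z_{ijl}|\leq C(\kappa_i+\kappa_j+\kappa_l)$. The integer vector $z$ thus has at most $Cv$ entries, and the sum of their absolute values is at most $Cv$. There are at most $e^{Cv}$ such vectors. We make the above choices for each $(E,B)$ and sort by the value of $z$.

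Suppose that $(E,B)$ and $(E',B')$ give the same $z$. Then $\vartheta_{ij}=\theta_{ij}-\theta'_{ij}$ is a cocycle of real functions on the cover $\{U_j\}$. The functions $w_j=\sum_ip_i\vartheta_{ij}$ on $U_j$ satisfy $w_j-w_i=\vartheta_{ij}$. They are therefore the local arguments of a bundle isomorphism, under which
\[
B-B'=\alpha_j-\alpha_j'-dw_j\qquad\text{on }U_j .
\]
By \eqref{theta} and bounded overlap, $\|B-B'\|^2\leq C\sum_j(\kappa_j^2+\kappa_j'^2)\leq Cv$.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that every closed, connected, oriented smooth four-manifold $X$ with $b^+(X)\geq2$ satisfies
\[
\sum_\s|\SW_X(\s)|\leq e^{C\cV(X)} .
\]
\end{theorem}

\begin{proof}
By Section \ref{sec:bg} it suffices to prove the bound $e^{Cv}$ for the metric fixed there. By Proposition \ref{prop:count}, we need to show that
\begin{equation}\label{total}
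\sum_{d(\s)\geq0}\vol(\cA_\s)\leq e^{Cv}.
\end{equation}
If $d(\s)\geq0$, then $c_1(\s)^2\geq2\chi(X)+3\sigma(X)\geq-Cv$. For $(A,y)\in\cA_\s$ it follows that
\[
\|F_A\|^2=2\|F_A^+\|^2-4\pi^2c_1(\s)^2\leq Cv .
\]
Fix one such pair $(\s_*,A_*)$. If none exists, there is nothing to prove. Any other is obtained from it by twisting with a line bundle with connection $(E,B)$, and $F_A=F_{A_*}+2F_B$. So $\|F_B\|^2\leq Cv$.

Proposition \ref{prop:glue} now divides the disjoint union of the $\cA_\s$ into at most $e^{Cv}$ classes. Each class lies in a single $\cA_\s$, and any two of its connections differ, up to gauge, by a one-form of norm at most $C\sqrt v$. Passing to Coulomb gauge replaces this form by its orthogonal projection to the coclosed forms, and leaves only the action of $\Gamma$. Also $|y|\leq C\sqrt v$ on $\cA_\s$. Each class is therefore contained in the image of a ball of radius $C\sqrt v$ in the Euclidean space $\widetilde\cA$.

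In every dimension, a Euclidean ball of radius $R$ has volume at most $e^{\pi R^2}$, because $\int e^{-\pi|x|^2}dx=1$. This proves \eqref{total}.
\end{proof}

\section{Finite Covers and Knot Surgery}\label{sec:apps}

\subsection{Finite Covers}

\begin{corollary}\label{cor:covers}
If $X'\to X$ is a connected covering of degree $d$ with $b^+(X')\geq2$, then $\|\SW_{X'}\|\leq e^{C\cV(X)d}$.
\end{corollary}

\begin{proof}
A metric of bounded geometry pulls back to a metric of bounded geometry, so $\cV(X')\leq d\,\cV(X)$.
\end{proof}

\begin{remark}\label{rem:covers}
Let $f$ be a diffeomorphism of a genus two surface which acts on first homology by $\Phi\oplus I$, where $\Phi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $M_d$ be the mapping torus of $f^d$. Then $X_d=S^1\times M_d$ covers $X_1$ with degree $d$, and $b^+(X_d)=b_1(M_d)=3$. The invariants of $X_d$ agree with those of $M_d$ (\cite{Ba}), which add up over torsion classes to the coefficients of the Milnor torsion (\cite{MT}). Specialized along the fibration, this torsion is
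\[
\frac{\det(1-tf_*^d)}{(1-t)^2}=1-\tr(\Phi^d)\,t+t^2 .
\]
So $\|\SW_{X_d}\|\geq\tr(\Phi^d)$, which grows exponentially.
\end{remark}

\subsection{Knot Surgery}

Let $F$ be a smooth fiber of an elliptic K3 surface and let $K\subset S^3$ be a knot. The manifold $X_K$ is obtained by replacing a tubular neighborhood $F\times D^2$ with $S^1\times(S^3\setminus\nu K)$. The gluing identifies $S^1\times(\text{meridian})$ with $F$ in a fixed way, and sends the preferred longitude to $\partial D^2$. Fintushel and Stern (\cite{FS}) proved that $X_K$ is homeomorphic to K3, and that its nonzero Seiberg-Witten invariants are the nonzero coefficients of the Alexander polynomial $\Delta_K$. In particular
\begin{equation}\label{det}
\|\SW_{X_K}\|\geq|\Delta_K(-1)|=\det K .
\end{equation}

\begin{theorem}\label{thm:knots}
Every knot $K$ satisfies $\cV(X_K)\geq C^{-1}\log\det K$. If $K$ is a nontrivial two-bridge knot, then also $\cV(X_K)\leq C\log\det K$.
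\end{theorem}

\begin{proof}
The lower bound follows from Theorem \ref{thm:main} and \eqref{det}.

For the upper bound we assemble $X_K$ from pieces with product collars, glued by isometries. If the pieces come from a fixed finite list, then one fixed rescaling gives bounded geometry, and the volume is at most a constant times the number of pieces.

We first record the cost of regluing along a standard flat $T^3$. For each elementary generator of $SL_3(\Z)$ and its inverse, fix a metric on $T^3\times[0,1]$ interpolating between the flat metric and its pull-back. Regluing by a matrix of word length $j$ then requires $j$ pieces. By Lubotzky, Mozes and Raghunathan (\cite{LMR}), the $b$-th power of an elementary matrix has word length at most $C\log(2+|b|)$ in $SL_3(\Z)$.

Let $p=\det K\geq3$. The knot is the plat closure of a four-strand braid $\sigma_2^{a_1}\sigma_1^{-a_2}\cdots\sigma_2^{a_r}$, where $a_i\geq1$ and $p$ is the numerator of the continued fraction $[a_1,\dots,a_r]$ (\cite[Chapter 12]{BZ}). This numerator is at least $\prod a_i$, and at least the $r$-th Fibonacci number. Hence
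\begin{equation}\label{cf}
r+\sum_i\log a_i\leq C\log p .
\end{equation}
Write $a_i=2b_i+\epsilon_i$ with $\epsilon_i\in\{0,1\}$. The construction has three steps.
\begin{itemize}
\item \textbf{Layers:} Build $S^3$ from two balls containing the trivial tangles, and $r$ layers $S^2\times[0,1]$. The $i$-th layer contains four strands with $\epsilon_i$ crossings, and a solid torus encircling the two strands that are to be twisted. There are finitely many kinds of pieces. On each we fix a metric in which the strands have flat tubular neighborhoods $[0,1]\times D^2$, matching across the pieces, and in which the boundary of the solid torus has a standard flat collar.

\item \textbf{Twists:} Regluing the $i$-th solid torus by the $\pm b_i$-th power of a Dehn twist inserts the missing $b_i$ full twists. After taking the product with $S^1$, this is a regluing along $T^3$ by a power of an elementary matrix. By \eqref{cf}, we obtain a metric on $S^1\times S^3$ made of at most $C\log p$ pieces. In it, $S^1\times K$ has a flat neighborhood $S^1\times(\R/L\Z)\times D^2$ with $1\leq L\leq Cr$.

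\item \textbf{Surgery:} Remove a smaller disc from $D^2$, and modify the metric on the remaining annulus in a fixed way so that it ends in a cylinder. The boundary is a flat torus with side lengths $1,1,L$. Attach $T^3\times[0,1+\log L]$ with a metric
\[
dt^2+d\theta_1^2+d\theta_2^2+e^{2h(t)}d\theta_3^2,\qquad\theta_i\in\R/\Z .
\]
Here $h$ decreases from $\log L$ to $0$, is constant near the ends, has bounded first and second derivatives, and satisfies $h(t)\leq\log L-t+C$. This piece has uniformly bounded curvature, injectivity radius bounded below, and volume at most $CL$. It ends in the standard $T^3$.

The framing given by the tubes differs from the preferred framing of $K$ by an integer of size at most $C\sum a_i\leq Crp$. We correct it with one more power of an elementary matrix, which takes at most $C\log p$ pieces. Finally we attach a fixed copy of the complement of $F\times D^2$ in K3.
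\end{itemize}
The result is $X_K$. After a universal rescaling it has bounded geometry and volume at most $C\log p$.
\end{proof}

\begin{remark}
For $j\geq1$ there is a twist knot with $\Delta_K=-jt+(2j+1)-jt^{-1}$. The basic classes of $X_K$ are $0$ and $\pm2[F]$ for every $j$, while $\cV(X_K)$ has order $\log(4j+1)$. So a single Seiberg-Witten invariant can be exponentially large in $\cV(X)$, even when the homeomorphism type and the set of basic classes are fixed.
\end{remark}

\end{document}
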